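\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Unrectifiability of Heisenberg groups]{A short proof of the pure
unrectifiability of Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\bbbr}{\mathbb R}
\newcommand{\bbbc}{\mathbb C}
\newcommand{\bbbh}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\dK}{d_{\rm K}}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
For $k>n$, the image of a Lipschitz mapping from a subset of $\bbbr^k$ into the
Heisenberg group $\bbbh^n$ has $k$-dimensional Hausdorff measure zero. We prove
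this known theorem directly from the classical theorem of Rademacher, by
summing one inequality along a segment and then covering with dyadic cubes. The
bound on the rank of the approximate derivative, on which the earlier elementary
proofs depend, is obtained as a by-product.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Identify $\bbbc^n$ with $\bbbr^{2n}$, write $\langle\cdot,\cdot\rangle$ for the
real scalar product, and let $\omega(z,z')=\langle iz,z'\rangle$ be the standard
symplectic form. The Heisenberg group $\bbbh^n$ is the set
$\bbbr^{2n}\times\bbbr$ with the product
$$
(z,t)*(z',t')=\big(z+z',\,t+t'-2\omega(z,z')\big).
$$
Its {\em horizontal space} at $(z,t)$ consists of the vectors
$(v,-2\omega(z,v))$, $v\in\bbbr^{2n}$. Assigning the length $|v|$ to such a
vector and minimizing the length of horizontal curves gives the
Carnot-Carath\'eodory metric. The subject of this note is the following theorem,
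which says that $\bbbh^n$ with this metric is {\em purely $k$-unrectifiable} for
$k>n$.

\begin{theorem}
\label{main}
If $k>n\geq 1$ are integers, $E$ is a subset of $\bbbr^k$, and
$f\colon E\to\bbbh^n$ is Lipschitz, then $\cH^k_{\bbbh^n}(f(E))=0$.
\end{theorem}

The case $k=2n+2$ is due to David and Semmes \cite[Section~11.5]{DS}, the case
$n=1$ to Ambrosio and Kirchheim \cite[Theorem~7.2]{AK}, and the general case to
Magnani \cite{M1,M2}, who treated all Carnot groups. The proofs in
\cite{AK,M1,M2} combine Pansu's differentiability theorem \cite{P}, extended to
measurable domains, with an area formula for non-Euclidean targets.

Balogh, Haj{\l}asz, and Wildrick \cite{BHW} found an elementary proof in two
parts. They first bound the rank of the approximate derivative of $f$, using
$C^1$ approximation, extension of $f$ along lines and circles by geodesics, and
Stokes' theorem. They then estimate the measure of the image by a change of
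variables and a slicing argument. Haj{\l}asz and Malekzadeh \cite{HM} quote this
rank bound and replace the second part by a Sard theorem for mappings into
$\ell^\infty$. Its proof uses $C^1$ approximation, the implicit function theorem,
and a Riesz potential estimate. A metric Sard theorem is also derived from strong
metric differentiability by Esmayli, Goldstein, and Haj{\l}asz \cite{EGH}.
Alberti, Massaccesi, and Merlo \cite{AMM} extend Theorem~\ref{main} to
Carnot-Carath\'eodory spaces by means of a Frobenius theorem for $C^{1,1}$
surfaces.

The proof given here needs none of these tools. Its only substantial input is
Rademacher's theorem in Euclidean space. We first prove the statement below, in
which $\dK$ is the Kor\'anyi metric \eqref{koranyi}, and a subspace of
$\bbbr^{2n}$ is called {\em isotropic} if $\omega$ vanishes on it.

\begin{theorem}
\label{tangent}
Let $k,n\geq 1$, let $E\subset\bbbr^k$, and let $f\colon E\to(\bbbh^n,\dK)$ be
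$L$-Lipschitz. For almost every $a\in E$ there is a linear map
$A\colon\bbbr^k\to\bbbr^{2n}$ with isotropic image and $\|A\|\leq L$ such that
\begin{equation}
\label{approx}
\dK\big(f(x),\,f(a)*(A(x-a),0)\big)=o(|x-a|)
\quad\text{as $x\to a$, $x\in E$.}
\end{equation}
\end{theorem}

This statement is not new. It is the Pansu differentiability theorem in the
present setting, and the plan of deducing Theorem~\ref{main} from it goes back to
\cite{AK,M2}. Our contribution is its short direct proof. Replacing a point
outside $E$ by a nearby point of $E$, as we shall do, is a familiar device; see
for example \cite{MPS}. The step that saves the work is that a telescoping sum on
segments issuing from $a$ gives both \eqref{approx} and the isotropy.

The error in \eqref{approx} is measured in the metric of $\bbbh^n$. For this
reason no area formula or metric Sard theorem is needed afterwards: the textbook
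covering argument for the Euclidean Sard theorem \cite[Theorem~7.6]{Mat} applies,
and we write it out in full.

Theorem~\ref{tangent} also gives the rank bound of
\cite[Theorem~1.2 and Remark~1.3]{BHW}, although we do not use it.

\begin{corollary}
\label{rank}
Let $E\subset\bbbr^k$ be measurable and let $f\colon E\to\bbbh^n$ be locally
Lipschitz. At almost every $a\in E$, the approximate derivative $\ap df_a$ of
$f$, regarded as a mapping into $\bbbr^{2n+1}$, has rank at most $n$. Its image
is horizontal and projects onto an isotropic subspace of $\bbbr^{2n}$.
\end{corollary}

Section~\ref{heisenberg} recalls the Kor\'anyi metric. Theorem~\ref{tangent} and
Corollary~\ref{rank} are proved in Section~\ref{derivative}, and
Theorem~\ref{main} in Section~\ref{unrect}. We write $\cH^k_{\bbbh^n}$ for
Hausdorff measure in $\bbbh^n$, and ``almost every'' refers to Lebesgue measure
in $\bbbr^k$.

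\section{The Heisenberg group}
\label{heisenberg}

The formula
\begin{equation}
\label{koranyi}
\dK\big((z,t),(z',t')\big)=
\big(|z-z'|^4+|t-t'-2\omega(z,z')|^2\big)^{1/4}
\end{equation}
defines a left-invariant metric on $\bbbh^n$ that is bi-Lipschitz equivalent to
the Carnot-Carath\'eodory metric; see \cite{CDPT}. The two metrics have the same
Lipschitz mappings and the same $\cH^k$-null sets, so from now on we use $\dK$.
The form $\omega$ is bilinear and satisfies $\omega(z,z)=0$ and
$|\omega(z,z')|\leq|z||z'|$.

\begin{lemma}
\label{isotropic}
If $V\subset\bbbr^{2n}$ is isotropic, then $\dim V\leq n$, and for each
$p\in\bbbh^n$ the map $v\mapsto p*(v,0)$ embeds the Euclidean space $V$
isometrically into $\bbbh^n$.
\end{lemma}

\begin{proof}
The subspaces $V$ and $iV$ are orthogonal and have the same dimension, so
$\dim V\leq n$. The second claim follows from \eqref{koranyi} and left
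invariance.
\end{proof}

\section{Rank of the derivative}
\label{derivative}

Write an $L$-Lipschitz mapping $f\colon E\to\bbbh^n$ as $f=(u,h)$, with
$u\colon E\to\bbbr^{2n}$ and $h\colon E\to\bbbr$. By \eqref{koranyi}, $u$ is
$L$-Lipschitz and
\begin{equation}
\label{vertical}
|h(x)-h(y)-2\omega(u(x),u(y))|\leq L^2|x-y|^2
\quad\text{for $x,y\in E$.}
\end{equation}

The idea is easiest to see when $E=\bbbr^k$, $f(0)=0$, and $u$ is linear. On a
line through the origin the term with $\omega$ vanishes. Thus $h$ is H\"older
continuous with exponent $2$ on that line, and hence constant. So $h=0$, and
\eqref{vertical} then forces $\omega$ to vanish on the image of $u$. The proof
below is this argument with error terms.

We use two classical facts \cite[Section~3.1]{EG}. A Lipschitz mapping from a
subset of $\bbbr^k$ into a Euclidean space has a Lipschitz extension to $\bbbr^k$
(McShane), and a Lipschitz mapping from $\bbbr^k$ into a Euclidean space is
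differentiable almost everywhere (Rademacher).

\subsection{Proof of Theorem~\ref{tangent}}
Extend $u$ to a Lipschitz mapping on $\bbbr^k$. At almost every $a\in E$, both
$u$ and the Lipschitz function $\dist(\cdot,E)$ are differentiable. Fix such a
point and let $A=du_a$. Replacing $f$ by $x\mapsto f(a)^{-1}*f(a+x)$, which does
not change $A$, we may assume that $a=0$ and $f(0)=0$.

The function $\dist(\cdot,E)$ has a minimum at $0$, so its derivative vanishes
there and $\dist(x,E)=o(|x|)$. For each $x\in\bbbr^k$ choose $\bar x\in E$ with
$|\bar x-x|\leq\dist(x,E)+|x|^2$, taking $\bar x=x$ if $x\in E$. Then
$$
\bar x=x+o(|x|)
\qquad\text{and}\qquad
u(\bar x)=Ax+o(|x|).
$$
Since $|u(\bar x)|\leq L|\bar x|$, we have $\|A\|\leq L$. Put $g(x)=h(\bar x)$.
Applying \eqref{vertical} to $\bar x$ and $\bar y$ gives
\begin{equation}
\label{key}
|g(x)-g(y)-2\omega(Ax,Ay)|\leq L^2|x-y|^2+o(r^2)
\end{equation}
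as $r\to0$, uniformly over all $x,y\in\bbbr^k$ with $|x|,|y|\leq r$.

Fix an integer $m\geq1$. Apply \eqref{key}, with $r=|x|$, to the $m$ pairs of
points $\frac jm x$ and $\frac{j-1}m x$, $j=1,\ldots,m$. The terms with $\omega$
vanish, because the two points are parallel. As $g(0)=0$, summation yields
$$
\limsup_{x\to0}\frac{|g(x)|}{|x|^2}\leq m\cdot\frac{L^2}{m^2}=\frac{L^2}{m}.
$$
Since $m$ is arbitrary,
\begin{equation}
\label{flat}
g(x)=o(|x|^2).
\end{equation}

Next, given $v,w\in\bbbr^k$, take $x=sv$ and $y=s(v+w)$ in \eqref{key}, divide
by $s^2$, and let $s\to0$. By \eqref{flat} we obtain
$$
2|\omega(Av,Aw)|\leq L^2|w|^2.
$$
A bounded linear function of $v$ is zero, so $\omega(Av,Aw)=0$. Thus the image of
$A$ is isotropic.

Finally, for $x\in E$ we have $h(x)=g(x)$ and
$\omega(u(x),Ax)=\omega(u(x)-Ax,Ax)=o(|x|^2)$. Hence
$$
\dK\big(f(x),(Ax,0)\big)^4=|u(x)-Ax|^4+|g(x)-2\omega(u(x),Ax)|^2=o(|x|^4),
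$$
which is \eqref{approx}. \qed

\subsection{Proof of Corollary~\ref{rank}}
The claim is local, so we may assume that $f$ is Lipschitz. Almost every $a\in E$
is a density point of $E$ at which the conclusion of Theorem~\ref{tangent} holds.
For such a point, the group law gives
$$
f(a)*(Av,0)=f(a)+Dv,
\quad\text{where}\quad
Dv=\big(Av,-2\omega(u(a),Av)\big).
$$
On bounded sets the Euclidean distance is at most a constant multiple of $\dK$,
because $|z-z'|\leq\dK$ and $|t-t'|\leq\dK^2+2|z'|\,\dK$ in \eqref{koranyi}.
Therefore \eqref{approx} gives $f(x)=f(a)+D(x-a)+o(|x-a|)$ for $x\in E$, and so
$\ap df_a=D$. The image of $D$ is horizontal and projects onto $\im A$, and
$\rank D=\rank A\leq n$ by Lemma~\ref{isotropic}. \qed

\section{Unrectifiability}
\label{unrect}

\subsection{Proof of Theorem~\ref{main}}
By countable subadditivity we may assume that $E\subset[0,1)^k$. Let $f$ be
$L$-Lipschitz, and let $G$ be the set of points of $E$ at which the conclusion of
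Theorem~\ref{tangent} holds. Since $E\setminus G$ is a null set and $f$ is
Lipschitz, $\cH^k_{\bbbh^n}(f(E\setminus G))=0$. It remains to estimate $f(G)$.

Put $C=2\sqrt n\,L+2$ and fix an integer $m\geq1$. Call a half-open dyadic cube
$Q\subset[0,1)^k$ {\em good} if $f(E\cap Q)$ can be covered by at most $m^n$ sets
of diameter at most $C\diam(Q)/m$.

Every $a\in G$ lies in a good cube. Indeed, take a dyadic cube $Q\ni a$ whose
diameter $r$ is so small that the left side of \eqref{approx} is at most $r/m$
for all $x\in E\cap Q$. The vectors $A(x-a)$, $x\in Q$, lie in a cube of edge
$2Lr$ in the space $V=\im A$. Since $\dim V\leq n$, that cube splits into at most
$m^n$ cubes of diameter at most $2\sqrt n\,Lr/m$. By Lemma~\ref{isotropic}, their
images under $v\mapsto f(a)*(v,0)$ have the same diameters. The closed
$r/m$-neighborhoods of these images cover $f(E\cap Q)$, and each has diameter at
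most $Cr/m$.

The maximal good cubes $Q_1,Q_2,\ldots$ therefore cover $G$. They are disjoint
subsets of $[0,1)^k$, so $\sum_j(\diam Q_j)^k\leq k^{k/2}$. Consequently $f(G)$
is covered by countably many sets $S_\nu$ of diameter at most $C\sqrt k/m$ with
$$
\sum_\nu(\diam S_\nu)^k
\leq\sum_j m^n\Big(\frac{C\diam Q_j}{m}\Big)^k
\leq C^kk^{k/2}\,m^{n-k}.
$$
Since $k>n$, letting $m\to\infty$ gives $\cH^k_{\bbbh^n}(f(G))=0$. \qed

\end{document}
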